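\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\hf}{HF}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\qh}{QH}
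\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The Hofer-Zehnder conjecture and the quantum Euler class]{The Hofer-Zehnder conjecture for semipositive symplectic manifolds via the quantum Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over every ground field, of the theorem of Atallah and Lou confirming the homological Hofer-Zehnder conjecture for closed semipositive symplectic manifolds with semisimple quantum homology. The main observation is that the quantum Euler class annihilates the torsion in Floer homology. Since this class is integral, it bounds the boundary depth uniformly in the characteristic. The Smith-type inequality needed to conclude is proved by counting lengths over finite-dimensional lens spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
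\tableofcontents

\section{Introduction}

\subsection{Introduction and Main Results}
The search for periodic points of area-preserving maps began with the Poincar\'e-Birkhoff theorem. One of its descendants is the theorem of Franks \cite{Fra92,Fra96} that a Hamiltonian diffeomorphism of $S^2$ has either two or infinitely many periodic points. Two is the least number of fixed points that the Arnol'd conjecture permits on $S^2$. Hofer and Zehnder \cite[p.~263]{HZ94} suggested that, on any closed symplectic manifold, a surplus over the Arnol'd bound forces infinitely many periodic points. Shelukhin \cite{She22} made this precise by counting each contractible fixed point with the dimension of its local Floer homology.

\begin{conj}\label{conj}
Let $\phi$ be a Hamiltonian diffeomorphism of a closed symplectic manifold $(M,\om)$ whose set $\fix(\phi)$ of contractible fixed points is finite, and let $\bK$ be a field. If
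\begin{equation}\label{eq:surplus}
N(\phi,\bK):=\sum_{x\in\fix(\phi)}\dim_\bK\hf^{\loc}(\phi,x;\bK)>\dim_\bK\h_*(M;\bK),
\end{equation}
then $\phi$ has infinitely many periodic points.
\end{conj}

He proved the conjecture for monotone manifolds with semisimple even quantum homology. Atallah and Lou \cite{AL25} extended this to the semipositive case. The purpose of this article is to give a simpler proof of their theorem.

\begin{thm}[Atallah-Lou]\label{main}
Let $(M,\om)$ be closed and semipositive, and let $\bK$ be a field for which $\qh_{ev}(M;\Lambda_\bK)$ is semisimple. If $\fix(\phi)$ is finite and \eqref{eq:surplus} holds, then $\phi$ has infinitely many periodic points. If $\bK$ has characteristic zero, then $\phi$ has a simple contractible $p$-periodic point for every sufficiently large prime $p$.
\end{thm}

\begin{remark}
The proof in \cite{AL25} reduces the idempotents of quantum homology modulo $p$, controls their valuations in algebraic extensions of the Novikov field, and passes through estimates on spectral invariants. Here one determinant replaces all of these steps. That proof also relies on Sugimoto's construction \cite{Sug21} of equivariant Floer homology from directed families of $X_K$-modules, and on homological perturbation theory for degenerate fixed points. We still use the moduli spaces of the equivariant pair-of-pants product, but we need neither of these constructions, nor Tate homology, nor any earlier Smith inequality or product-isomorphism.
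\end{remark}

Among related works, \c{C}ineli, Ginzburg and G\"urel \cite{CGG22} gave a simpler proof of a weaker form of Shelukhin's theorem, for monotone manifolds over $\bF_2$, taking the bound on the boundary depth as an input. Allais \cite{All22} treated $\C P^n$ by generating functions, and Bai and Xu \cite{BX23} treated toric manifolds. Bai, Shelukhin, Wilkins and Xu \cite{BSWX26} point out that the methods of \cite{She22,AL25} adapt to general closed manifolds, using the virtual techniques of \cite{BX26}.

\subsection{Setup}
Throughout, $(M^{2n},\om)$ is closed, connected and \emph{semipositive}: no spherical class $A$ has $\om(A)>0$ and $3-n\le c_1(A)<0$. We write $\phi=\phi_H$, where $H$ is $1$-periodic in time and $\iota_{X_H}\om=-dH$. The iterate $\phi^k$ is generated by $H^{(k)}(t,x)=kH(kt,x)$, whose $1$-periodic orbits and Floer cylinders we identify with the $k$-periodic ones of $H$. For a prime $p$, a fixed point of $\phi^p$ is \emph{simple} if it is not fixed by $\phi$.

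When $\fix(\phi)$ is finite, Floer theory over $\bK$ assigns to $H$ a finite list of positive numbers, its \emph{bar-lengths} (Section \ref{sec:local}). Their maximum $\beta(H,\bK)$ is the \emph{boundary depth} \cite{Ush11}, and their sum is $\beta_\tot(H,\bK)$. Both are zero if the list is empty.

\subsection{Overview}
The plan is Shelukhin's: bars are uniformly bounded, yet their total length grows under iteration, so their number must grow. What changes is the proof of each of these two facts.

The first fact is the inequality
\[
\beta(H,\bK)\le\nu(\Delta_\bK),
\]
where $\Delta_\bK$ is the determinant of quantum multiplication by the Euler class $\eu$ and $\nu$ is the Novikov valuation. We write multiplication by $\eu$ as a sum of maps that factor through the Floer homology of the zero Hamiltonian, which has no torsion. Factoring a multiplication operator in this way is an idea of Shelukhin \cite{She22} and Kislev-Shelukhin \cite{KS21}. The new step is to sum over a pair of dual bases, so that the shifts in action cancel term by term. The link between $\eu$ and semisimplicity is due to Abrams \cite{Abr00}, and Entov \cite{Ent04} used $\eu$ earlier to study commutator length.

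The second fact is the Smith-type inequality
\[
p\cdot\beta_\tot(H,\bF_p)\le\beta_\tot(H^{(p)},\bF_p)
\]
of \cite{She22,AL25}. We use the equivariant product of Seidel \cite{Sei15} and Shelukhin-Zhao \cite{SZ21}, with the almost complex structure held fixed as in \cite{Sug21}, but only over a finite-dimensional sphere $S^m$. Its source and target have size proportional to $m$, while its cone has bounded size. Dividing by $m$ gives the inequality. Thus the only limit to be taken is a limit of real numbers.

We take as known the standard analysis and formal properties of semipositive Floer theory, recalled in Section \ref{sec:prelim}, and Theorem \ref{thm:GG} of Ginzburg and G\"urel. No result of \cite{AL25}, \cite{She22} or \cite{Sug21} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic setup}\label{sec:basic}
Fix once and for all a generic, time-independent, $\om$-compatible almost complex structure $J$. By semipositivity, no $J$-holomorphic sphere has negative Chern number. The non-constant spheres of Chern number $0$ and $1$ sweep out sets of codimension at least $4$ and $2$, respectively.

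Call a periodic Hamiltonian \emph{regular} if its orbits are non-degenerate and miss the non-constant spheres of Chern number at most $1$, its Floer cylinders are transversely cut out, and those of index at most $2$ miss the non-constant spheres of Chern number $0$. Generic Hamiltonians are regular. Once the conditions on orbits hold, those on cylinders can be achieved by a $C^\infty$-small perturbation vanishing to second order along the orbits \cite{HS95,FHS95}. Generators of Floer complexes stand for their orientation lines, and all counts are signed.

\subsection{Novikov ring and bar-lengths}\label{sec:alg}
Let
\[
\Lambda=\Lambda_\bK=\Big\{\sum a_iT^{\lambda_i}\ \Big|\ a_i\in\bK,\ \lambda_i\to+\infty\Big\},
\]
and let $\nu$ denote the lowest exponent. Put $\Lambda^0=\{\nu\ge0\}$ and $\fm=\{\nu>0\}$. A finitely generated free $\Z/2$-graded complex $C$ over $\Lambda^0$ has a homogeneous basis $\xi_1,\dots,\xi_B,\eta_1,\zeta_1,\eta_2,\zeta_2,\dots$ with
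\begin{equation}\label{eq:normal}
d\xi_i=0,\qquad d\zeta_j=T^{\beta_j}\eta_j,\qquad\beta_j\ge0;
\end{equation}
compare \cite{UZ16}. Indeed, let $\beta$ be the least valuation of an entry of $d$, attained in $d\zeta$ for a basis vector $\zeta$. Then $\zeta$ and $T^{-\beta}d\zeta$ span a contractible subcomplex of $(C,T^{-\beta}d)$ with free quotient. It splits off, and we repeat.

The positive $\beta_j$ are the \emph{bar-lengths} of $C$. They and $B$ are determined by $\h(C)$. The largest is the least $b\ge0$ such that $T^b$ kills the torsion of $\h(C)$. We set
\[
N(C)=\dim_\bK\h(C/\fm C)=B+2\,\#\{j\mid\beta_j>0\}.
\]

The \emph{length} of a finitely presented torsion module $\bigoplus\Lambda^0/T^{a_i}$ is $\sum a_i$. It is the valuation of the determinant of a square presentation matrix, and so is additive in short exact sequences. As $\Lambda^0$ is a valuation ring, kernels and images of maps between such modules are again finitely presented. For $r>0$, let $\ell_r(C)$ be the length of $\h(C/T^rC)$. By \eqref{eq:normal},
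\begin{equation}\label{eq:length}
\ell_r(C)=Br+2\sum_j\min(\beta_j,r)\le r\,N(C),
\end{equation}
with equality exactly when every bar-length is at least $r$. In a short exact sequence of free complexes, $\ell_r$ of any one term is at most the sum of $\ell_r$ of the other two, by the long exact sequence.

\subsection{The Floer equation and the energy gap}
Let $p\ge1$. The \emph{$p$-legged pair of pants} is
\[
\Sigma_p=\{z\in\C\mid z^p\ne1\},\qquad s+it=\tfrac1{2\pi}\log(1-z^p).
\]
It is a cyclic cover of $\R\times\R/\Z$, branched at $z=0$. The part $\{s<0\}$ consists of $p$ half-cylinders of period $1$, the inputs. The part $\{s>0\}$ is one half-cylinder of period $p$, the output.

Let $\Sigma$ be $\Sigma_p$, or the cylinder of period $1$ or $p$. For a function $F$ on $\Sigma\times M$ that is independent of $s$ when $|s|\gg0$, we consider finite-energy solutions $u:\Sigma\to M$ of
\begin{equation}\label{eq:floer}
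(du-X_F\otimes dt)^{0,1}=0,\qquad E(u)=\int_\Sigma|\del_su|^2\,ds\,dt.
\end{equation}
We measure the distance from $F$ to $H$ by
\[
\|F-H\|=\|F-H\|_{C^2(\Sigma\times M)}+\int_\Sigma\max_M|\del_sF|\,ds\,dt.
\]

Call an orbit \emph{relevant} if it is $p$-periodic and contractible as a $p$-periodic loop. We only consider solutions with relevant asymptotic orbits. Suppose that $\fix(\phi^p)$ is finite, so that $H$ has finitely many relevant orbits. If $\|F-H\|$ is small, each asymptotic orbit of $u$ is close to a unique orbit of $H$, its \emph{parent}. Extend $u$ by short cylinders to a map $\hat u$ ending at the parents $x_i$ of the inputs and the parent $y$ of the output. Define the \emph{weight}
\[
\wt_H(u)=\int\hat u^*\om+\sum_i\int H(t,x_i(t))\,dt-\int H(t,y(t))\,dt.
\]
It is invariant under homotopy and additive under gluing. By the energy identity, $E(u)-\wt_H(u)\to0$ uniformly in $u$ as $\|F-H\|\to0$.

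Choose $\rho>0$ below the injectivity radius, so that distinct relevant orbits are more than $2\rho$ apart at every time. A \emph{trivial} map is one of the form $z\mapsto x(t(z))$ for a relevant orbit $x$; on $\Sigma_p$ the orbit must be $1$-periodic. A solution is \emph{$H$-local} if it stays within $\rho$ of a trivial map. The following is the usual crossing energy estimate; compare \cite{SZ21,Sug21}.

\begin{lem}\label{lem:gap}
There are $\eps,\delta>0$ such that, if $\|F-H\|<\delta$, every $H$-local solution has weight $0$ and every other solution has weight at least $\eps$.
\end{lem}

\begin{proof}
If $u$ is local, then $\hat u$ is homotopic relative to its ends to a trivial map, which has weight $0$. If the second claim fails, there are non-local solutions $u_i$ with $\|F_i-H\|\to0$ and $E(u_i)\to0$. No sphere can bubble off, so the $du_i$ are uniformly bounded.

Cover $\Sigma$ by the core $\{|s|\le2\}$ and overlapping cylinders of length $2$ in the ends. On any sequence of such pieces, a subsequence of the $u_i$ converges, after translation, to a map with $du=X_H\otimes dt$. This map traces an orbit of $H$, which is relevant because it is homotopic to an asymptotic orbit. So for large $i$, on every piece, $u_i$ is within $\rho$ of a relevant orbit. Overlapping pieces give the same orbit, by the choice of $\rho$. Hence $u_i$ is local, a contradiction.
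\end{proof}

\subsection{Local Floer homology}\label{sec:local}
Suppose $\fix(\phi)$ is finite, and take a regular $H'$ close to $H$. Let $C(H)$ be the free $\Lambda^0$-module on the contractible $1$-periodic orbits of $H'$. Its differential counts rigid Floer cylinders $u$ of $H'$ with coefficient $T^{\wt_H(u)}$. Such a reweighting also appears in \cite{Sug21}. By Lemma \ref{lem:gap}, the exponents are nonnegative. The lemma applies equally to continuation maps and their homotopies, so the homotopy type of $C(H)$ does not depend on $H'$. The bar-lengths of $H$ are those of $C(H)$. If $H$ is regular, we take $H'=H$ and get the usual Floer complex.

Directly from the definition of weight,
\begin{equation}\label{eq:offset}
\wt_{H'}(u)=\wt_H(u)+\sum_i\kappa(x_i')-\kappa(y').
\end{equation}
Here $x_i',y'$ are the asymptotic orbits of $u$, and $\kappa$ is the action of an orbit of $H'$ minus that of its parent, measured along a short cylinder. Thus $C(H)$ is obtained from $C(H')$ by rescaling the generators by the powers $T^{\kappa}$, and $\kappa\to0$ as $H'\to H$. In particular $B=\dim_\bK\h_*(M;\bK)$.

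The local cylinders near $x\in\fix(\phi)$ define a finite complex over $\Z$. Its homology with coefficients in $\bK$ is, by definition, $\hf^{\loc}(\phi,x;\bK)$. Modulo $T^\eps$, the differential of $C(H)$ counts only local cylinders. Therefore $N(C(H))=N(\phi,\bK)$ and $\ell_\eps(C(H))=\eps N(\phi,\bK)$. By \eqref{eq:length}, all bar-lengths are at least $\eps$, and so
\begin{equation}\label{eq:sandwich}
\eps\,\big(N(\phi,\bK)-B\big)\le2\beta_\tot(H,\bK)\le\beta(H,\bK)\,\big(N(\phi,\bK)-B\big).
\end{equation}
The constant $\eps$ depends on $H$ and $J$, but not on $\bK$.

\begin{thm}[Ginzburg-G\"urel {\cite[Theorem 1.1 and Remark 1.2]{GG10}}]\label{thm:GG}
Let $x$ be an isolated fixed point of a Hamiltonian diffeomorphism $\psi$. Suppose $\lambda^k\ne1$ for every eigenvalue $\lambda\ne1$ of $d\psi_x$. Then $x$ is an isolated fixed point of $\psi^k$, and $\hf^{\loc}(\psi^k,x;\bK)\cong\hf^{\loc}(\psi,x;\bK)$ as ungraded vector spaces.
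\end{thm}

\subsection{Quantum homology and filtered Floer homology}\label{sec:package}
The quantum homology $\qh(M;\Lambda)=\h_*(M;\bK)\otimes\Lambda$ has a product $*$ with unit $[M]$. Its structure constants in a basis of $\h_*(M;\bK)$ lie in $\Lambda^0$, and the intersection pairing satisfies $\langle a*b,c\rangle=\langle a,b*c\rangle$. The even part is commutative. It is \emph{semisimple} if it is a product of fields.

For a Hamiltonian $F$ of mean zero, let $\hf^{<s}(F)$ be its filtered Floer homology over $\Lambda$. For regular $F$ this is the homology of $T^{-s}\fm\,C(F)$, and in general it is a limit over perturbations. Let $F\#F'$ and $\ol F$ generate the composed and inverse flows, so that $F\#\ol F=\ol F\#F=0$. We use three standard facts \cite{PSS96,Oh05,EP03}, \cite[Chapter 12]{MS12}.

\begin{enumerate}[label=(\alph*)]
\item There are associative products $\hf^{<s}(F)\otimes\hf^{<s'}(F')\to\hf^{<s+s'}(F\#F')$, compatible with raising the levels. The PSS isomorphisms $\hf^{<\infty}(F)\cong\qh(M;\Lambda)$ preserve parity and carry these products to $*$.
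\item The map $\hf^{<s}(0)\to\qh(M;\Lambda)$ is injective, with image $\h_*(M;\bK)\otimes T^{-s}\fm$. For $s>0$, the class $[M]\in\hf^{<s}(0)$ acts as the map raising the level by $s$.
\item For regular $F$, the dual complex $\mathrm{Hom}(C(F),\Lambda^0)$ computes the filtered Floer homology of $\ol F$. Under PSS, evaluation becomes the intersection pairing.
\end{enumerate}

\section{Semisimplicity and the quantum Euler class}
Let $\{a_i\}$ and $\{b_i\}$ be bases of $\qh_{ev}(M;\Lambda_\bK)$ with $\langle a_i,b_j\rangle=\delta_{ij}$. The \emph{quantum Euler class}
\[
\eu=\sum_ia_i*b_i
\]
does not depend on these bases. Let $\Delta_\bK$ be the determinant of multiplication by $\eu$ on $\qh_{ev}(M;\Lambda_\bK)$. In a basis of $\h_{ev}(M;\bK)$, this operator has entries in $\Lambda^0$. So if $\Delta_\bK\ne0$, then $\eu$ is invertible and, by Cramer's rule,
\begin{equation}\label{eq:cramer}
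\eu^{-1}\in\h_{ev}(M;\bK)\otimes T^{-\nu(\Delta_\bK)}\Lambda^0.
\end{equation}

\begin{prop}\label{prop:delta}
Suppose $\qh_{ev}(M;\Lambda_\bK)$ is semisimple, and let $\bF$ be the prime field of $\bK$. Then $\Delta_\bF\ne0$. If $\bF=\Q$, then $\nu(\Delta_{\bF_p})=\nu(\Delta_\Q)$ for all sufficiently large primes $p$.
\end{prop}

\begin{proof}
The algebra $\qh_{ev}(M;\Lambda_\bF)$ is a subring of $\qh_{ev}(M;\Lambda_\bK)$. It therefore has no nilpotents and is a product of finite extensions of $\Lambda_\bF$. These are separable because $\Lambda_\bF$ is perfect: in characteristic $p$ we have $\sum a_iT^{\lambda_i}=(\sum a_iT^{\lambda_i/p})^p$. Hence the trace form is non-degenerate. As in \cite{Abr00}, this form is
\[
\mathrm{tr}(c*c'*\,\cdot\,)=\sum_i\langle c*c'*a_i,b_i\rangle=\langle\eu*c,c'\rangle,
\]
so $\Delta_\bF\ne0$.

For $\bF=\Q$, take $\{a_i\}$ to be a basis of $\h_{ev}(M;\Z)$ modulo torsion. The dual basis is integral by Poincar\'e duality, and the three-point Gromov-Witten invariants of a semipositive manifold are integers. So $\Delta_\Q$ has integer coefficients. If $\h_*(M;\Z)$ has no $p$-torsion, then $\Delta_{\bF_p}$ is its reduction modulo $p$. The valuations agree unless $p$ divides the leading coefficient of $\Delta_\Q$.
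\end{proof}

\section{Upper bound on the boundary depth}

\begin{thm}\label{thm:depth}
If $\Delta_\bK\ne0$, then $\beta(H,\bK)\le\nu(\Delta_\bK)$ for every $H$ with finitely many contractible $1$-periodic orbits.
\end{thm}

\begin{proof}
Rescaling generators by powers $T^\kappa$ changes the boundary depth by at most $2\max|\kappa|$. By \eqref{eq:offset} we may thus assume that $H$ is regular, and also that it has mean zero.

Choose a basis \eqref{eq:normal} of $C(H)$, and let $\xi_i^\vee$ be the vectors of the dual basis corresponding to the $\xi_i$. They vanish on boundaries, so they are cycles of the dual complex. By (c), for any $\tau>0$ we obtain classes
\[
[\xi_i]\in\hf^{<\tau}(H),\qquad[\xi_i^\vee]\in\hf^{<\tau}(\ol H).
\]
Let $i$ range over the indices for which $\xi_i$ is even. The images of these classes are dual bases of $\qh_{ev}(M;\Lambda)$. By (a) and (b),
\[
\sum_i[\xi_i]*[\xi_i^\vee]=\eu\quad\text{in }\hf^{<2\tau}(0).
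\]

Now let $x\in\hf^{<s}(H)$ be a class, of either parity, that vanishes in $\hf^{<\infty}(H)$. Then $[\xi_i^\vee]*x\in\hf^{<s+\tau}(0)$ vanishes in $\qh(M;\Lambda)$, so it is zero by (b). Associativity gives
\[
\eu*x=\sum_i[\xi_i]*\big([\xi_i^\vee]*x\big)=0\quad\text{in }\hf^{<s+2\tau}(H).
\]
By \eqref{eq:cramer}, $\eu^{-1}\in\hf^{<\nu(\Delta_\bK)+\tau}(0)$. Multiplying by it shows that $x$ vanishes at level $s+\nu(\Delta_\bK)+3\tau$. Apply this to $x=[\eta_j]\in\hf^{<\tau}(H)$, which survives at all levels up to $\beta_j$. We get $\beta_j\le\nu(\Delta_\bK)+4\tau$, and $\tau$ is arbitrary.
\end{proof}

\section{The Smith-type inequality}
In this section $p$ is any prime, $\bK=\bF_p$, and $G=\Z/p$ has generator $g$.

\begin{thm}\label{thm:smith}
If $\fix(\phi^p)$ is finite, then $p\cdot\beta_\tot(H,\bF_p)\le\beta_\tot(H^{(p)},\bF_p)$.
\end{thm}

Fix a generic $1$-periodic $H'$ close to $H$. It is regular, and its $p$-periodic orbits are non-degenerate and miss the non-constant spheres of Chern number at most $1$. Define $C^+$ like $C(H)$, but using all relevant $1$-periodic orbits of $H'$, contractible or not. Floer cylinders preserve free homotopy classes, so $C(H)$ is a direct summand of $C^+$.

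\subsection{The equivariant pair-of-pants product over a finite sphere}
Let $m\ge2^p$ be odd, and let $G$ act on $S=S^m\subset\C^{(m+1)/2}$ by roots of unity. Choose an invariant Morse-Smale pair with one $G$-orbit of critical points in each index $0,\dots,m$. For instance, use the function $\sum_k(k|z_k|^2+\theta\,\mathrm{Re}\,z_k^p)$ with $\theta>0$ small. Its Morse complex $W$ is free of rank one over $\bF_p[G]$ in each degree, and $\dim\h(W)=2$. The complex of coinvariants $W_G$ computes the homology of the lens space $S/G$, so it has dimension $m+1$ and zero differential.

Let $\cT(a,b)$ be the manifold of parametrized negative gradient lines $w:\R\to S$ from $a$ to $b$. It has dimension $\ind a-\ind b$. We identify $w$ with $w(0)$, so that these manifolds partition $S$.

Choose a smooth function $F(s,w,t,x)$ on $\R\times S\times\R/p\Z\times M$ such that:
\begin{enumerate}[label=(\roman*)]
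\item $F(s,gw,t+1,x)=F(s,w,t,x)$;
\item $F=H'$ for $s\le1$, and $F=F_w(t,x)$ is independent of $s$ for $s\ge2$;
\item $F_w$ is locally constant in $w$ near the critical points, and $F_w-H'$ vanishes to second order along the relevant orbits of $H'$.
\end{enumerate}
We consider pairs $(w,u)$ of two kinds, with $w$ a gradient line and $u$ a solution of \eqref{eq:floer}. For \emph{cylinders}, the domain is $\R\times\R/p\Z$ and the Hamiltonian is $F_{w(s)}$; these pairs are taken modulo translation. For \emph{pants}, the domain is $\Sigma_p$ and the Hamiltonian is $F(s,w(s),\cdot,\cdot)$, which equals $H'$ on $\{s\le1\}$. The group $G$ acts on both kinds by $(w,u)\mapsto(gw,u\circ g^{-1})$, where $g$ acts on the domain by the deck transformation that shifts the output by $t\mapsto t+1$.

We choose $F$ after $m$, as close to $H'$ as we need. Gradient lines have bounded length, so all these Hamiltonians are then uniformly close to $H'$ in the distance $\|\cdot\|$. Hence we may apply Lemma \ref{lem:gap} both to $H$ and to $H'$.

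\begin{lem}\label{lem:regular}
The function $F$ can be chosen arbitrarily close to $H'$ so that the moduli spaces of dimension at most $1$ are transversely cut out and, for bounded energy, compact up to breaking.
\end{lem}

\begin{proof}
Choose $F_b$ regular for one critical point $b$ in each $G$-orbit, as in Section \ref{sec:basic}, and extend by (i). This takes care of cylinders with $w$ constant. By (iii), trivial cylinders over any $w$ are solutions. They are transversely cut out and miss the spheres of Chern number at most $1$.

For any other pair $(w,u)$, there is an open subset of the domain on which the inhomogeneous term of the equation can be varied freely. Condition (i) is no obstacle, since $G$ acts freely on $S$. For pants, use $\{1<s<2\}$. For cylinders, use a point where $w(s)$ lies outside the neighborhoods in (iii) and $u(s,t)$ lies on no relevant orbit at time $t$. Such a point exists, since otherwise $u$ is trivial by unique continuation. A non-constant gradient line meets each $G$-orbit at most once, so a variation there is localized in the domain. By unique continuation for cokernel elements and the Sard-Smale theorem, for generic $F$ the moduli spaces are transversely cut out and their evaluation maps are transverse to those of the simple $J$-spheres.

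Because $J$ is fixed, bubbling is now excluded as in \cite{HS95}. A moduli space of dimension at most $1$ sweeps out a set of dimension at most $3$, so it misses the spheres of Chern number $0$. Bubbles of positive Chern number lower the dimension by at least $2$. The only possibility left is a sphere of Chern number $1$ attached to a trivial cylinder, which is excluded by the choice of $H'$.
\end{proof}

We count rigid pairs with coefficient $T^{\wt_H(u)}\in\Lambda^0$ and apply the usual gluing theorems; compare \cite{Hut08,Sei15,SZ21}. Cylinders define a differential on the free module $\widetilde Y$ generated by the symbols $b\otimes y$, where $b$ is a critical point and $y$ is a relevant orbit of $H'$. Pants define a chain map $W\otimes(C^+)^{\otimes p}\to\widetilde Y$. Indeed, the ends of a one-dimensional space of pants come from a Morse line breaking off at $s=-\infty$, a Floer cylinder breaking off at an input, or a cylinder pair breaking off at the output.

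This map is equivariant, with $G$ permuting the factors of $(C^+)^{\otimes p}$ with Koszul signs. Passing to coinvariants gives a map of free complexes
\[
P:X=\big(W\otimes(C^+)^{\otimes p}\big)_G\longrightarrow Y=\widetilde Y_G.
\]
Since $G$ acts trivially on any one-dimensional $\bF_p$-vector space, invariant generators acquire no signs.

\subsection{The lengths of the source and the target}

\begin{lem}\label{lem:lengths}
Let $B=\dim\h_*(M;\bF_p)$ and $r>p\,\beta(H,\bF_p)$. Then
\begin{align*}
\ell_r(Y)&\le(m+1)\big(Br+2\beta_\tot(H^{(p)},\bF_p)\big),\\
\ell_r(X)&\ge(m+1-2^p)\big(Br+2p\,\beta_\tot(H,\bF_p)\big).
\end{align*}
\end{lem}

\begin{proof}
Filter $Y$ by the index of $b$. Each of the $m+1$ quotients is the Floer complex of some $F_b$ with the weights of $H$, and so is a model of $C(H^{(p)})$. The first inequality follows from subadditivity and \eqref{eq:length}.

For the second, split $C(H)$ into summands $C_i$ of rank one and two by \eqref{eq:normal}. Then $\bigoplus_i(W\otimes C_i^{\otimes p})_G$ is a direct summand of $X$. A summand $C_i$ of rank one gives $W_G\otimes\Lambda^0$, which contributes $(m+1)r$. It remains to show that, if $C_i$ is given by $d\zeta=T^\beta\eta$ with $\beta>0$, then $Z=(W\otimes C_i^{\otimes p})_G$ has at least $m+1-2^p$ bars of length $p\beta$. This is a finite form of the quasi-Frobenius computation in \cite{She22,SZ21}.

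Give a generator of $Z$ \emph{level} $j$ if it has $j$ factors $\eta$, and give $T^\beta$ level $-1$. The differential is defined over $\bF_p[T^\beta]$ and preserves levels. So the elimination leading to \eqref{eq:normal} can be done with vectors of pure level, and a bar from level $j$ to level $j'$ has length $(j'-j)\beta$.

Discard the pairs of length zero. The number of basis vectors left at level $j$ is the dimension of $\h(Z/\fm Z)$ at that level. For $j=0$ it is $\dim W_G=m+1$. For $0<j<p$, the group $G$ permutes the $\binom pj$ words freely, so it is $\frac1p\binom pj\dim\h(W)$. These last numbers add up to at most $2^p$. Finally, $Z\otimes\Lambda$ is acyclic, because $C_i\otimes\Lambda$ is acyclic and $W$ is free. So each of the $m+1$ vectors of level $0$ is paired with a vector of higher level, and all but at most $2^p$ of these have level $p$.
\end{proof}

\subsection{The cone of the product}
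The next lemma rests on the non-vanishing of the local product, which is due to Seidel \cite{Sei15} for $p=2$ and to Shelukhin-Zhao \cite{SZ21} for odd $p$. We derive it by the standard device of an obstruction bundle.

\begin{lem}\label{lem:cone}
If $F$ is close enough to $H'$, then $N(\cone P)\le c$ for a constant $c$ that depends on $H'$ and $p$, but not on $m$.
\end{lem}

\begin{proof}
\textbf{Step 1: reduction to $H'$-local solutions.}
Modulo $\fm$, the differential of $\cone P$ counts only solutions with $\wt_H=0$. Assign to each generator the sum of the numbers $\kappa$ of its orbits. By \eqref{eq:offset}, such a solution lowers this sum by $\wt_{H'}(u)$. By Lemma \ref{lem:gap} for $H'$, this amount is nonnegative, and it is zero exactly when $u$ is $H'$-local. We thus have a finite filtration whose associated graded complex counts only $H'$-local solutions. Passing to the associated graded cannot decrease the dimension of homology, so it suffices to bound the homology of this local complex.

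\textbf{Step 2: the local equation.}
Write an $H'$-local solution as $u=\exp_{u_0}v$, with $u_0$ trivial, and fix $q>2$. The equation becomes
\[
Dv+R_w(v)=0,
\]
where $D:W^{1,q}\to L^q$ is the linearized operator of $H'$ at $u_0$. It is Fredholm, since the orbits at the ends are non-degenerate.

On a cylinder, $D$ is invertible. On $\Sigma_p$ it is injective, as Seidel observed. Indeed, in a unitary trivialization along the orbit, $Dv=0$ reads $\del_sv+J_0\del_tv+A(t)v=0$ with $A(t)$ symmetric. Hence
\[
|\del_sv|^2\,ds\wedge dt=v^*\om_0-d\big(\tfrac12\langle v,Av\rangle\,dt\big).
\]
The right side is exact and $v$ decays exponentially, so $\del_sv=0$ by Stokes' theorem, and then $v=0$.

By (iii), $R_w(0)=0$ on a cylinder. On $\Sigma_p$, the term $R_w(0)$ is supported in $\{1\le s\le2\}$ and tends to zero as $F\to H'$. In both cases there is a pointwise bound, uniform in $w$,
\[
|R_w(v)-R_w(0)|\le\mathrm{const}\cdot\big(|v|+\|F-H'\|\big)\big(|v|+|dv|\big),
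\]
and $R_w$ has small Lipschitz constant on a small ball in $W^{1,q}$. Take the radius $\rho$ for $H'$ small, and then $F$ close to $H'$. As $D$ is injective and Fredholm, every local solution satisfies
\begin{equation}\label{eq:small}
\|v\|_{W^{1,q}}\le\mathrm{const}\cdot\|R_w(0)\|_{L^q}.
\end{equation}

In particular, local cylinders are trivial, so the local differentials of $X$ and $Y$ are just the differential of $W$. Local pants run from $(x,\dots,x)$ to the $p$-th iterate of the same orbit $x$. The local complex therefore splits as follows. Each free $G$-orbit of $p$-tuples of orbits, and each free $G$-orbit of $p$-periodic orbits, contributes a copy of $W$, whose homology has dimension $2$. Each relevant $1$-periodic orbit $x$ contributes the cone of a map $P_x:W_G\to W_G$. The number of these summands does not depend on $m$.

\textbf{Step 3: the map $P_x$.}
The operator $D$ on $\Sigma_p$ is $G$-equivariant. Let $O\subset L^q$ be an invariant complement to its image, and put $n_x=\dim O$.

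We claim that $O^G=0$. A smooth invariant $(0,1)$-form with compact support away from the branch point is pulled back from the cylinder of period $1$. The linearized operator there is invertible, and pulling back a solution shows that the form lies in the image of $D$. Such forms are dense among the invariant ones, and the image is closed. This proves the claim.

So $O$ is a sum of sign representations if $p=2$, and of complex lines with non-zero weights if $p$ is odd. The mod $p$ Euler class $e(O)$ of the bundle $S\times_GO\to S/G$ is then a non-zero multiple of a power of the standard generator of $\h^1(S/G;\bF_2)$ or $\h^2(S/G;\bF_p)$, respectively. Cap product with it is an isomorphism $\h_i(S/G)\to\h_{i-n_x}(S/G)$ for $n_x\le i\le m$.

By the contraction principle, for each $w\in S$ there is a unique small $v_w$ with
\[
\sigma(w):=Dv_w+R_w(v_w)\in O.
\]
The map $\sigma:S\to O$ is equivariant. It is continuous, since $R_w(v)$ is continuous in $w$ by dominated convergence. It is smooth on each $\cT(a,b)$, by (iii). By \eqref{eq:small}, its zeros are exactly the local pants at $x$. By Lemma \ref{lem:regular}, $\sigma$ has no zeros on the $\cT(a,b)$ of dimension less than $n_x$, and has transverse zeros on those of dimension $n_x$.

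The coefficients of $P_x$ count these zeros. For odd $p$, the signs are those given by an orientation of $O$, because the linearized operators are all close to $D$, whose determinant line is $(\det O)^{-1}$. The counts do not change if we replace $\sigma$ by a nearby generic smooth equivariant map. They then count the gradient lines that pass through the zero set of a generic section of $S\times_GO$. This is the Morse-theoretic description of the cap product with $e(O)$.

Hence, up to sign, $P_x$ is the cap product with $e(O)$. Its kernel and cokernel each have dimension at most $n_x$, which does not depend on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smith}]
Fix $r>p\,\beta(H,\bF_p)$. By subadditivity, \eqref{eq:length} and Lemma \ref{lem:cone},
\[
\ell_r(X)\le\ell_r(Y)+\ell_r(\cone P)\le\ell_r(Y)+cr.
\]
Lemma \ref{lem:lengths} now gives
\[
(m+1-2^p)\big(Br+2p\,\beta_\tot(H,\bF_p)\big)\le(m+1)\big(Br+2\beta_\tot(H^{(p)},\bF_p)\big)+cr.
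\]
Divide by $m+1$ and let $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $\eps>0$ be the constant in \eqref{eq:sandwich} for $H$. Let $p$ be a prime with $\Delta_{\bF_p}\ne0$, and put $B=\dim\h_*(M;\bF_p)$. Suppose that $k=p^j$ and that $\fix(\phi^k)$ is finite. Applying Theorem \ref{thm:smith} $j$ times gives $k\,\beta_\tot(H,\bF_p)\le\beta_\tot(H^{(k)},\bF_p)$. Together with \eqref{eq:sandwich} and Theorem \ref{thm:depth}, this yields
\begin{equation}\label{eq:growth}
k\,\eps\,\big(N(\phi,\bF_p)-B\big)\le\nu(\Delta_{\bF_p})\,\big(N(\phi^k,\bF_p)-B\big).
\end{equation}
Both sides of \eqref{eq:surplus} are computed by finite complexes over $\Z$. So they depend only on the characteristic of $\bK$, and their values over $\Q$ and over $\bF_p$ agree for large $p$.

\textbf{Case 1: $\mathrm{char}\,\bK=0$.}
Every sufficiently large prime $p$ has the following properties.
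\begin{enumerate}
\item $N(\phi,\bF_p)>B$.
\item $\nu(\Delta_{\bF_p})=\nu(\Delta_\Q)<p\eps$, by Proposition \ref{prop:delta}.
\item For $x\in\fix(\phi)$, no eigenvalue of $d\phi_x$ is a primitive $p$-th root of unity.
\item No non-contractible $1$-periodic orbit has a contractible $p$-th iterate. Indeed, the $1$-periodic orbits have bounded length, so they lie in finitely many free homotopy classes.
\end{enumerate}
Suppose that $\phi$ has no simple contractible $p$-periodic point for such a $p$. Then $\fix(\phi^p)=\fix(\phi)$ by (4), and $N(\phi^p,\bF_p)=N(\phi,\bF_p)$ by (3) and Theorem \ref{thm:GG}. By (1), inequality \eqref{eq:growth} with $k=p$ gives $p\eps\le\nu(\Delta_{\bF_p})$. This contradicts (2). The points obtained for different primes have different minimal periods, so there are infinitely many of them.

\textbf{Case 2: $\mathrm{char}\,\bK=p$.}
Here $N(\phi,\bF_p)>B$ by hypothesis, and $\Delta_{\bF_p}\ne0$ by Proposition \ref{prop:delta}. Suppose that $\phi$ has finitely many periodic points. Then the increasing sets $\fix(\phi^{p^j})$ are constant for $j\ge j_0$. Increase $j_0$ so that, at these points, no eigenvalue of $d\phi^{p^{j_0}}$ other than $1$ is a root of unity of $p$-power order. By Theorem \ref{thm:GG}, $N(\phi^{p^j},\bF_p)$ is constant for $j\ge j_0$. This contradicts \eqref{eq:growth} as $j\to\infty$.\qed

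\end{document}
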